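\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\law}{\overset{\rm law}{\Longrightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Phase Singularities in Complex Arithmetic Random Waves:\\ A Short Proof and a Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Complex arithmetic random waves are Gaussian Laplace eigenfunctions on the flat two-torus. Dalmao, Nourdin, Peccati and Rossi described the mean, the variance and the non-central fluctuations of their number of zeros. We give a short, self-contained proof of their theorem. In complex coordinates the Kac--Rice integrand depends on three independent exponential variables, and the fourth chaotic projection follows from one application of Parseval's identity. All higher projections are controlled by a single inequality, and the lattice point estimate that it requires is proved by elementary counting. The computation also corrects a coefficient: the variance constant is $(3\widehat\mu_n(4)^2+11)/(128\pi^2)$, with $11$ in place of $5$, and the limit law changes accordingly.
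\end{abstract}

\section{Introduction}

\subsection{Overview and main results}

Let $\T=\R^2/\Z^2$, and let $S$ be the set of positive integers that are sums of two squares. For $n\in S$ put
\[
E_n=4\pi^2n,\qquad \Lambda_n=\{\lambda\in\Z^2:|\lambda|^2=n\},\qquad \mathcal N_n=|\Lambda_n|,\qquad e_\lambda(x)=e^{2\pi i\langle\lambda,x\rangle}.
\]
The {\bf complex arithmetic random wave} of order $n$ is the stationary solution of $\Delta\Theta_n+E_n\Theta_n=0$ given by
\[
\Theta_n(x)=\frac1{\sqrt{\mathcal N_n}}\sum_{\lambda\in\Lambda_n}v_\lambda e_\lambda(x),\qquad x\in\T,
\]
where the real and imaginary parts of the $v_\lambda$ are independent standard Gaussian variables. Its zeros are called {\bf phase singularities}, and $I_n$ denotes their number.

Identify $\R^2$ with $\C$ and write $\omega_\lambda=\lambda/\sqrt n$. The uniform probability measure $\mu_n$ on these points of the unit circle is invariant under conjugation and under multiplication by $i$. In particular, its fourth Fourier coefficient is real:
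\[
\widehat\mu_n(4)=\frac1{\mathcal N_n}\sum_{\lambda\in\Lambda_n}\omega_\lambda^4\in[-1,1].
\]

\noindent{\it Conventions.} The notation $a\ll b$ means $|a|\le cb$ for an absolute constant $c$. In proofs we abbreviate $N=\mathcal N_n$ and $\Lambda=\Lambda_n$.

\medskip

We prove the main theorem of Dalmao, Nourdin, Peccati and Rossi \cite[Theorem 1.2]{DNPR}, under the same hypotheses and with one coefficient corrected.

\begin{theorem}\label{t:main}
\begin{enumerate}
\item[\rm 1.] {\bf (Finiteness and mean)} Almost surely, for all $n\in S$, the zeros of $\Theta_n$ are isolated and finite in number. Moreover $\E[I_n]=E_n/(4\pi)=\pi n$.

\item[\rm 2.] {\bf (Variance)} As $\mathcal N_n\to\infty$,
\[
\Var(I_n)=\frac{3\widehat\mu_n(4)^2+11}{128\pi^2}\,\frac{E_n^2}{\mathcal N_n^2}\,(1+o(1)).
\]

\item[\rm 3.] {\bf (Law of large numbers)} If $\mathcal N_{n_j}\to\infty$ and $\epsilon_{n_j}\mathcal N_{n_j}\to\infty$, then
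\[
\P\left[\left|\frac{I_{n_j}}{\pi n_j}-1\right|>\epsilon_{n_j}\right]\to0.
\]

\item[\rm 4.] {\bf (Non-central fluctuations)} If $\mathcal N_{n_j}\to\infty$ and $|\widehat\mu_{n_j}(4)|\to\eta\in[0,1]$, then
\[
\frac{I_{n_j}-\E[I_{n_j}]}{\sqrt{\Var(I_{n_j})}}\ \law\ \mathcal J_\eta:=\frac1{2\sqrt{22+6\eta^2}}\left(\frac{1+\eta}2A+\frac{1-\eta}2B-4(C-2)\right).
\]
Here $A,B,C$ are independent, $A$ and $B$ have the law of $2X_1^2+2X_2^2-4X_3^2$, and $C$ has the law of $X_1^2+X_2^2$, for independent standard Gaussian variables $X_1,X_2,X_3$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{r:main}
\begin{enumerate}
\item {\bf Parts 2 and 4 are false with the constants printed in \cite{DNPR}.} That paper has $-2(C-2)$ in place of $-4(C-2)$, and consequently $5$ in place of $11$ and $10$ in place of $22$. The same values are quoted in \cite{NPR,No1}. The cause is a missing factor $2$ in \cite[Lemma 5.1(vi)]{DNPR}, which we locate and check independently in Section \ref{s:check}. Once it is restored, the computation in \cite{DNPR} agrees with ours. All references to \cite{DNPR} are to its arXiv version.

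\item The qualitative conclusions of \cite{DNPR} are unaffected. The third moment of $\mathcal J_\eta$ is $-8(140+36\eta^2)(88+24\eta^2)^{-3/2}$, which is nonzero and strictly monotone in $\eta$. Hence the limit laws are non-Gaussian and pairwise distinct.

\item The proof uses only standard tools: the Kac--Rice formulae, Sard's lemma, the orthogonality of Hermite and Laguerre polynomials, and the classical central limit theorem. It uses no result of \cite{DNPR} and no external arithmetic estimate.
\end{enumerate}
\end{remark}

\subsection{Relevant previous work}

\noindent\underline{\it Cancellation and the fourth chaos.} Berry \cite{Be} found that nodal statistics of random waves have unexpectedly small variance. The nodal length on the torus was studied in \cite{RW,KKW}, and its limit law was obtained in \cite{MPRW} by showing that the second chaotic projection vanishes and the fourth dominates. We keep this plan, as does \cite{DNPR}. We also keep the division of the torus into singular and non-singular pairs of squares, which goes back to \cite{ORW} and is used in \cite{DNPR,PR}.

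The only earlier treatment of Theorem \ref{t:main} that we know is \cite{DNPR}; the planar and three-dimensional analogues \cite{NPR,No1} follow the same route. The present proof shortens each of its steps:
\begin{itemize}
\item The approximation of the Dirac mass and Khovanskii's fewnomial bound are replaced by testing the Kac--Rice formula against polynomials.
\item The table of Hermite coefficients, the eight quartic identities and the $14$-dimensional limit theorem are replaced by one generating function, one identity and four uncorrelated complex sums.
\item The diagram formulae and the Taylor expansion of the two-point function are replaced by a geometric series and a difference quotient.
\item The appeal to the Bombieri--Bourgain theorem is replaced by a direct count.
\end{itemize}

\noindent\underline{\it Laguerre expansions and Gaussian estimates.} Laguerre polynomials are a familiar tool for zeros of Gaussian analytic functions \cite{NS}. The closest precedent for our expansion is due to Feldheim, Haimi, Koliander and Romero \cite{FHKR}, who combine them with Wirtinger-type derivatives to expand the zero count of twisted stationary fields. Other simplified expansions of nodal volumes appear in \cite{MRT,No2}, and a weighted Rice formula is used in \cite{Ng} to identify a second chaotic projection. Lemma \ref{l:corr} is a form of Arcones' inequality \cite{Ar}. The difference quotient in Lemma \ref{l:local} is the classical device of \cite{Cu}; see also \cite{GS}.

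\medskip

\noindent\underline{\it Six-term correlations.} Lemma \ref{l:six} is due to Bombieri and Bourgain \cite{BB}, who deduced it from the Szemer\'edi--Trotter theorem. Our proof adapts to the circle the ``lucky pairs'' argument for convex sets, for which see \cite{BHR}. Sharper bounds are now known \cite{CDW,XZ}, but we do not need them.

\subsection{Plan of the paper}

Section \ref{s:prelim} collects the tools, and Section \ref{s:structure} states three propositions. These are proved in Sections \ref{s:chaos}--\ref{s:tail} and combined in Section \ref{s:end}. Section \ref{s:check}, which is not part of the proof, compares our constants with those of \cite{DNPR}.

\section{Preliminaries}\label{s:prelim}

Fix $n\in S$ and put $g_\lambda=v_\lambda/\sqrt2$, so that $g=(g_\lambda)_{\lambda\in\Lambda}$ is a standard complex Gaussian vector with $\E|g_\lambda|^2=1$. A polynomial in a complex vector always means a real polynomial in its real and imaginary parts.

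\subsection{Wiener chaos}

The $m$-th {\bf Wiener chaos} $C_m$ consists of the polynomials in $g$ of degree at most $m$ that are orthogonal in $L^2(\P)$ to all polynomials of degree less than $m$. Every square-integrable function $F$ of $g$ is the orthogonal sum of its projections $F[m]$ onto the spaces $C_m$; see \cite[Section 2.2]{NP}.

\begin{lemma}\label{l:corr}
Let $Z,Z'$ be standard complex Gaussian vectors in $\C^3$ that are complex-linear functions of $g$, and let $\rho$ be the operator norm of the matrix $(\E[Z_a\overline{Z'_b}])_{a,b}$. If $p$ is a polynomial with $p(Z)\in C_m$, then
\[
|\E[p(Z)p(Z')]|\le\rho^m\,\E[p(Z)^2].
\]
\end{lemma}

\begin{proof}
By the singular value decomposition, $\sqrt2Z$ and $\sqrt2Z'$ have real orthonormal coordinates $\xi_j$ and $\xi'_j$, $1\le j\le6$, such that the pairs $(\xi_j,\xi'_j)$ are independent with correlations $s_j\in[0,\rho]$. Expand $p(Z)$ and $p(Z')$ in products of Hermite polynomials in these coordinates. Only products of total degree $m$ occur. Now use $\E[H_k(\xi_j)H_l(\xi'_j)]=\delta_{kl}\,k!\,s_j^k$ and the Cauchy--Schwarz inequality.
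\end{proof}

\subsection{Gradients in complex coordinates}

For $a\in\{0,1,-1\}$ define
\[
Z_a(x)=\frac1{\sqrt N}\sum_{\lambda\in\Lambda}\omega_\lambda^a\,g_\lambda e_\lambda(x),\qquad Y_a(x)=|Z_a(x)|^2,
\]
and write $Z=(Z_0,Z_1,Z_{-1})$ and $Y=(Y_0,Y_1,Y_{-1})$. Then $\Theta_n=\sqrt2Z_0$ and $(\partial_1\pm i\partial_2)Z_0=2\pi i\sqrt n\,Z_{\pm1}$. The Jacobian determinant of $Z_0$, viewed as a map into $\R^2$, is therefore
\begin{equation}\label{e:jac}
J=\tfrac14\big(|(\partial_1-i\partial_2)Z_0|^2-|(\partial_1+i\partial_2)Z_0|^2\big)=\pi^2n\,(Y_{-1}-Y_1).
\end{equation}
The covariance of $Z$ is
\[
\E[Z_a(x)\overline{Z_b(y)}]=r_{a-b}(x-y),\qquad r_k(x):=\frac1N\sum_{\lambda\in\Lambda}\omega_\lambda^k\,e_\lambda(x).
\]
Let $\rho(x)$ be the operator norm of the $3\times3$ matrix $(r_{a-b}(x))_{a,b}$. Since $i\Lambda=\Lambda$,
\begin{equation}\label{e:sym}
\sum_{\lambda\in\Lambda}\omega_\lambda=\sum_{\lambda\in\Lambda}\omega_\lambda^2=0.
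\end{equation}
Hence, for each $x$, the vector $Z(x)$ is standard complex Gaussian. The variables $Y_a(x)$ are independent exponentials of mean $1$, and the phases of the $Z_a(x)$ are uniform, mutually independent, and independent of $Y(x)$.

\subsection{Kac--Rice formulae}\label{ss:kr}

Almost surely $J\ne0$ at every zero of $Z_0$. Indeed, fix $\lambda_0\in\Lambda$ and write $\sqrt N e_{-\lambda_0}Z_0=g_{\lambda_0}-\psi$, where the smooth map $\psi:\T\to\C$ is independent of $g_{\lambda_0}$. A degenerate zero of $Z_0$ makes $g_{\lambda_0}$ a critical value of $\psi$, and by Sard's lemma this has probability zero.

We may thus use the Kac--Rice formulae \cite[Theorems 6.2--6.4]{AW}. They apply to a $C^1$ Gaussian field with almost surely nondegenerate zeros, provided its value at each point has a density; the second moment formula requires a joint density at each pair of distinct points. Let $D$ be a square in $\T$ or the whole torus, and let $I_n(D)$ count the zeros in $D$. By \eqref{e:jac}, and because $Z_0(x)$ has density $1/\pi$ at the origin, the first moment formula reads
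\begin{equation}\label{e:kr1}
\E[G\,I_n(D)]=\pi n\int_D\E\big[G\,|Y_1(x)-Y_{-1}(x)|\ \big|\ Z_0(x)=0\big]\,dx
\end{equation}
for bounded continuous functions $G$ of $g$. The two sides thus integrate $G$ against the same finite measure on $\C^N$, so \eqref{e:kr1} also holds for polynomials $G$. If $|r_0(x-y)|<1$ for all distinct $x,y$ in a neighbourhood of $D$, the second moment formula reads
\begin{equation}\label{e:kr2}
\E[I_n(D)(I_n(D)-1)]=\int_D\int_D\frac{\E\big[|J(x)J(y)|\ \big|\ Z_0(x)=Z_0(y)=0\big]}{\pi^2(1-r_0(x-y)^2)}\,dx\,dy.
\end{equation}

\subsection{Arithmetic facts}

Let $\Gamma\supset\Lambda$ be the circle of radius $\sqrt n$ centred at the origin. Two distinct circles meet in at most two points. This gives the following observation, used by Zygmund \cite{Zy}:
\begin{equation}\label{e:zyg}
\text{a nonzero vector is a sum of two points of $\Gamma$ in at most one way, up to order.}
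\end{equation}
Since $\Gamma=-\Gamma$, a nonzero vector is also a difference of two points of $\Gamma$ in at most two ways.

\begin{lemma}\label{l:six}
The number $T$ of solutions of $a+b+c=a'+b'+c'$ in $\Lambda^6$ satisfies $T\ll N^{7/2}$. Consequently $\int_\T\rho(x)^6\,dx\ll N^{-5/2}$.
\end{lemma}

\begin{proof}
Put $K=\lceil\sqrt N\rceil$. Cut $\Gamma$ at no more than $K$ points outside $\Lambda$ into arcs that each contain at most $K$ points of $\Lambda$. Call a product of three arcs a \emph{box}. For $\xi\in\Z^2$, let $t(\xi)$ count the triples in $\Lambda^3$ with sum $\xi$, and let $t_{\mathcal B}(\xi)$ count those in the box $\mathcal B$. Then $T=\sum_\xi t(\xi)^2$. If $\xi\in\Lambda$, then $t(\xi)\le3N$ by \eqref{e:zyg}, so these $\xi$ contribute at most $9N^3$.

Suppose $\xi\notin\Lambda$, so that $\xi\notin\Gamma$. The solutions of $a+b+c=\xi$ in $\Gamma^3$ are
\[
b,c=\frac{\xi-a}2\Big(1\pm i\sqrt{4n|\xi-a|^{-2}-1}\Big),
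\]
where $a$ ranges over the connected set $\{a\in\Gamma:|\xi-a|\le2\sqrt n\}$. They form two continuous paths, each parametrized injectively by $a$. By \eqref{e:zyg}, fixing one of the three coordinates at a cut point leaves at most two solutions. So each path is cut at most $6K$ times and visits at most $6K+1$ boxes. The Cauchy--Schwarz inequality gives
\[
t(\xi)^2\le(12K+2)\sum_{\mathcal B}t_{\mathcal B}(\xi)^2.
\]

The sum $\sum_{\xi,\mathcal B}t_{\mathcal B}(\xi)^2$ counts the solutions of $(a-a')+(b-b')+(c-c')=0$ in which each of the three pairs lies within one arc. Those with $c\ne c'$ number at most $2(NK)^2$, since $(a,a')$ and $(b,b')$ have at most $NK$ choices each and determine $c-c'$. Those with $c=c'$ number at most $N\cdot3N^2$, by \eqref{e:zyg}. Hence $T\ll KN^3\ll N^{7/2}$.

Finally, $\rho\le3\max_{|k|\le2}|r_k|$, and expanding the sixth power gives $\int_\T|r_k|^6\le T/N^6$.
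\end{proof}

\section{Structure of the proof of Theorem \ref{t:main}}\label{s:structure}

Partition $\T$ into squares of side $\ell=1/\lceil300\sqrt n\rceil$, called {\bf tiles}. The first proposition gives the chaotic expansion.

\begin{proposition}\label{p:chaos}
There are polynomials $f_q$ on $\R^3$, $q\ge0$, such that $f_q(Y(x))\in C_{2q}$ and $\E[f_q(Y(x))^2]\le2$, and such that, when $D$ is a tile or the whole torus,
\[
I_n(D)=\pi n\sum_{q\ge0}\int_Df_q(Y(x))\,dx\qquad\text{in }L^2(\P).
\]
The first three are $f_0=1$, $f_1(Y)=\frac12(Y_1+Y_{-1})-Y_0$, and
\begin{equation}\label{e:f2}
f_2(Y)=f_1(Y)+\tfrac12Y_0^2-\tfrac12Y_0(Y_1+Y_{-1})+\tfrac18(Y_1^2+Y_{-1}^2)-\tfrac12Y_1Y_{-1}.
\end{equation}
\end{proposition}

By Parseval's identity, $\int_\T Y_a=N^{-1}\sum_\lambda|g_\lambda|^2$ does not depend on $a$. Hence $\int_\T f_1(Y)=0$, that is, $I_n[2]=0$. This is Berry's cancellation. The other two propositions identify the fourth projection and show that the remaining ones are negligible.

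\begin{proposition}\label{p:four}
If $\mathcal N_{n_j}\to\infty$ and $\widehat\mu_{n_j}(4)\to\theta\in[-1,1]$, then
\[
\frac{8\mathcal N_{n_j}}{\pi n_j}\,I_{n_j}[4]\ \law\ \mathcal K_\theta:=\frac{1+\theta}2A+\frac{1-\theta}2B-4(C-2),
\]
and the second moments converge as well.
\end{proposition}

\begin{proposition}\label{p:tail}
For all $n\in S$, one has $\sum_{q\ge3}\Var(I_n[2q])\ll n^2\mathcal N_n^{-5/2}$.
\end{proposition}

\section{Phase singularities and Wiener chaos}\label{s:chaos}

\subsection{Proof of Part 1 and a local second moment bound}

By Section \ref{ss:kr} the zeros are almost surely nondegenerate. They are therefore isolated, and finite in number by compactness. This holds simultaneously for all $n$ because $S$ is countable.

For $\alpha,\beta>0$, the variable $\alpha Y_1$ exceeds $\beta Y_{-1}$ with probability $\alpha/(\alpha+\beta)$, and the excess then has mean $\alpha$ by lack of memory. Adding the symmetric case gives
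\begin{equation}\label{e:exp}
\E|\alpha Y_1-\beta Y_{-1}|=\frac{\alpha^2+\beta^2}{\alpha+\beta}.
\end{equation}
Taking $\alpha=\beta=1$, and $G=1$ in \eqref{e:kr1}, we get $\E[I_n(D)]=\pi n\operatorname{area}(D)$. This proves Part 1.

\begin{lemma}\label{l:local}
Every tile $Q$ satisfies $\E[I_n(Q)^2]\ll1$.
\end{lemma}

\begin{proof}
Let $x,y$ be points at distance $\delta\in(0,E_n^{-1/2}]$; this covers all pairs of distinct points in a neighbourhood of $Q$. The numbers $t_\lambda=2\pi\langle\lambda,y-x\rangle$ satisfy $|t_\lambda|\le\sqrt{E_n}\,\delta\le1$, and by \eqref{e:sym} the average of $t_\lambda^2$ over $\Lambda$ is $E_n\delta^2/2$. Since $0\le\cos t\le1-t^2/3$ for $|t|\le1$,
\[
1-r_0(x-y)^2\ge1-r_0(x-y)\ge E_n\delta^2/6.
\]

Let $u=(y-x)/\delta$ and let $u'$ be a unit vector orthogonal to $u$. Then $|J(x)|\le|\partial_uZ_0(x)|\,|\partial_{u'}Z_0(x)|$. Given $Z_0(x)=Z_0(y)=0$, the derivative $\partial_uZ_0(x)$ coincides with
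\[
\partial_uZ_0(x)-\frac{Z_0(y)-Z_0(x)}\delta,
\]
whose unconditional variance is
\[
\frac1{N\delta^2}\sum_{\lambda\in\Lambda}|e^{it_\lambda}-1-it_\lambda|^2\le E_n^2\delta^2.
\]
The unconditional variance of $\partial_{u'}Z_0(x)$ is at most $E_n$. The conditioning leaves both variables centred Gaussian and does not increase their variances. By Cauchy--Schwarz, the conditional expectation of $J(x)^2$ is therefore $\ll E_n^3\delta^2$, and the same holds for $J(y)^2$.

The integrand in \eqref{e:kr2} is thus $\ll E_n^2$, and $\E[I_n(Q)^2]\ll E_n^2\ell^4+n\ell^2\ll1$.
\end{proof}

\subsection{Proof of Proposition \ref{p:chaos}}

The Laguerre polynomials $L_a$ are defined by
\[
\sum_{a\ge0}L_a(y)s^a=\frac1{1-s}\,e^{-sy/(1-s)},\qquad|s|<1.
\]
They are orthonormal for $e^{-y}\,dy$ on $[0,\infty)$, and the series converges in the corresponding $L^2$ space. They satisfy $L_a(0)=1$, $L_1(y)=1-y$ and $L_2(y)=1-2y+y^2/2$. Set
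\[
\alpha_{b,c}=\E\big[|Y_1-Y_{-1}|\,L_b(Y_1)L_c(Y_{-1})\big],\qquad
f_q(Y)=\sum_{a+b+c=q}\alpha_{b,c}\,L_a(Y_0)L_b(Y_1)L_c(Y_{-1}).
\]
Bessel's inequality gives
\[
\E[f_q(Y)^2]=\sum_{b+c\le q}\alpha_{b,c}^2\le\E[(Y_1-Y_{-1})^2]=2.
\]

\noindent{\it The first coefficients.} Multiplying the generating function by $e^{-y}$ gives the exponential density of mean $1-s$. So \eqref{e:exp} yields
\[
\sum_{b,c}\alpha_{b,c}s^bt^c=\E|(1-s)Y_1-(1-t)Y_{-1}|=1-\frac{s+t}2+\frac{(s-t)^2}{2(2-s-t)}.
\]
Thus $\alpha_{0,0}=1$, $\alpha_{1,0}=\alpha_{0,1}=\alpha_{1,1}=-\frac12$ and $\alpha_{2,0}=\alpha_{0,2}=\frac14$. Substitution gives the stated $f_0$, $f_1$ and $f_2$.

\medskip

\noindent{\it The expansion.} Fix $x$, write $Y=Y(x)$, and let $G$ be a polynomial in $g$ of degree $m$. The vector $g$ is a linear function of $Z(x)$ plus an independent Gaussian vector. Hence $\E[G\mid Z(x)=z]$ is a polynomial in $z$ of degree at most $m$. Averaging over the three phases shows that $\E[G\mid Y]=h(Y)$ for a polynomial $h$ of degree at most $m/2$.

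It follows that $G$ is orthogonal to $f_q(Y)$ when $m<2q$. As $f_q(Y)$ has degree at most $2q$ in $g$, it belongs to $C_{2q}$. It also follows that
\begin{align*}
\E\big[G\,|Y_1-Y_{-1}|\ \big|\ Z_0(x)=0\big]&=\E\big[h(0,Y_1,Y_{-1})\,|Y_1-Y_{-1}|\big]\\
&=\sum_{q}\E[h(Y)f_q(Y)]=\sum_{q}\E[G\,f_q(Y)],
\end{align*}
where only the terms with $2q\le m$ can be nonzero. To check the middle equality, it suffices by linearity to take $h(Y)=L_a(Y_0)L_b(Y_1)L_c(Y_{-1})$, and then both sides equal $\alpha_{b,c}$.

By Lemma \ref{l:local}, $I_n(D)\in L^2(\P)$. Insert the last identity in \eqref{e:kr1} and let $G$ range over $C_m$. We find that the odd projections of $I_n(D)$ vanish and that $I_n(D)[2q]=\pi n\int_Df_q(Y(x))\,dx$. \qed

\section{The fourth chaotic component}\label{s:four}

\subsection{An exact formula}

For $k\in\Z$ put
\[
U_k=\frac1{\sqrt N}\sum_{\lambda\in\Lambda}\omega_\lambda^k\,|g_\lambda|^2,\qquad
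P_k=\frac1{\sqrt N}\sum_{\lambda\in\Lambda}\omega_\lambda^k\,g_\lambda g_{-\lambda}.
\]
The substitution $\lambda\mapsto-\lambda$ shows that $P_k=0$ for odd $k$.

\begin{lemma}\label{l:exact}
For every $n\in S$,
\[
\frac N{\pi n}\,I_n[4]=\tfrac18\big(|P_2|^2+|P_{-2}|^2\big)-\tfrac12|U_2|^2-|U_1|^2+D_n,
\]
where $D_n=N^{-1}\sum_{\lambda\in\Lambda}\big(\frac34|g_\lambda|^4-\frac12|g_\lambda g_{-\lambda}|^2\big)$.
\end{lemma}

\begin{proof}
By \eqref{e:zyg}, the Fourier coefficients of $NZ_aZ_b$ are
\begin{itemize}
\item $(-1)^b\sqrt N\,P_{a+b}$ at frequency $0$;
\item $\omega_\lambda^{a+b}g_\lambda^2$ at frequency $2\lambda$;
\item $(\omega_\lambda^a\omega_{\lambda'}^b+\omega_\lambda^b\omega_{\lambda'}^a)\,g_\lambda g_{\lambda'}$ at frequency $\lambda+\lambda'$, for $\lambda'\ne\pm\lambda$.
\end{itemize}
Let $\phi=\phi(\lambda,\lambda')$ be the angle between $\lambda$ and $\lambda'$. Parseval's identity gives, with the last sum over ordered pairs,
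\[
N^2\int_\T Y_aY_b=N|P_{a+b}|^2+\sum_\lambda|g_\lambda|^4+\sum_{\lambda'\ne\pm\lambda}|g_\lambda g_{\lambda'}|^2\big(1+\cos((a-b)\phi)\big).
\]
Insert this in \eqref{e:f2} and recall that $f_1(Y)$ integrates to zero. The terms $|P_0|^2$ cancel, and the coefficients of the quadratic part of \eqref{e:f2} add up to $-\frac34$. In the last sum the kernel becomes
\[
\tfrac34\cdot2-(1+\cos\phi)-\tfrac12(1+\cos2\phi)=-\kappa(\phi),\qquad\kappa(\phi):=\cos\phi+\tfrac12\cos2\phi.
\]
Therefore
\[
N^2\int_\T f_2(Y)=\frac N8\big(|P_2|^2+|P_{-2}|^2\big)-\frac34\sum_\lambda|g_\lambda|^4-\sum_{\lambda'\ne\pm\lambda}|g_\lambda g_{\lambda'}|^2\kappa(\phi).
\]
Taken over all pairs $(\lambda,\lambda')$, the last sum would equal $N(|U_1|^2+\frac12|U_2|^2)$. The omitted terms have $\kappa(0)=\frac32$ and $\kappa(\pi)=-\frac12$, which gives the formula.
\end{proof}

\subsection{Proof of Proposition \ref{p:four}}

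Let $\Lambda^+$ contain one point of each pair $\{\lambda,-\lambda\}$. For $\lambda\in\Lambda^+$ define $\zeta_\lambda\in\R^4$ by
\[
\zeta_\lambda^{(1)}+i\zeta_\lambda^{(2)}=\sqrt2\,g_\lambda g_{-\lambda},\qquad
\zeta_\lambda^{(3)}=\frac{|g_\lambda|^2+|g_{-\lambda}|^2-2}{\sqrt2},\qquad
\zeta_\lambda^{(4)}=\frac{|g_\lambda|^2-|g_{-\lambda}|^2}{\sqrt2}.
\]
These vectors are independent. Their common law does not depend on $n$, and has mean zero, identity covariance and moments of all orders. Put
\[
V_k=\sqrt{\frac2N}\sum_{\lambda\in\Lambda^+}\omega_\lambda^2\,\zeta_\lambda^{(k)}\quad(k=1,2,3),\qquad
V_4=\sqrt{\frac2N}\sum_{\lambda\in\Lambda^+}\omega_\lambda\,\zeta_\lambda^{(4)}.
\]
Then $P_2=V_1+iV_2$, $\overline{P_{-2}}=V_1-iV_2$ and $U_1=V_4$, while $U_2=V_3$ by \eqref{e:sym}. Lemma \ref{l:exact} becomes
\begin{equation}\label{e:V}
\frac{8N}{\pi n}\,I_n[4]=2|V_1|^2+2|V_2|^2-4|V_3|^2-8|V_4|^2+8D_n.
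\end{equation}

The variable $D_n$ is an average of $N/2$ i.i.d.\ variables of mean $\frac34\cdot2-\frac12=1$, so $D_n\to1$ in $L^2(\P)$. Next, $\E|V_k|^2=1$ for all $k$, while $\E[V_k^2]=\widehat\mu_n(4)$ for $k\le3$ and $\E[V_4^2]=0$. Hence the eight real and imaginary parts of the $V_k$ are uncorrelated, with
\[
\Var(\operatorname{Re}V_k)=\frac{1+\widehat\mu_n(4)}2,\qquad\Var(\operatorname{Im}V_k)=\frac{1-\widehat\mu_n(4)}2\qquad(k\le3),
\]
and both parts of $V_4$ have variance $\frac12$.

The weights in these sums are $O(N^{-1/2})$. By Lyapunov's central limit theorem, along $n_j$ the eight variables converge jointly to independent centred Gaussians with the limiting variances. In \eqref{e:V}, the real parts of $V_1,V_2,V_3$ then produce $\frac{1+\theta}2A$, their imaginary parts produce $\frac{1-\theta}2B$, and the last two terms produce $-4C+8$.

Finally, expanding the eighth power of a sum of independent centred variables gives $\E|V_k|^8\ll1$. The square of \eqref{e:V} is thus uniformly integrable, and the second moments converge. \qed

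\section{The higher order chaoses}\label{s:tail}

We prove Proposition \ref{p:tail}. For a tile $Q$ put $F_Q=\sum_{q\ge3}I_n(Q)[2q]$. We claim that all tiles $Q,Q'$ satisfy
\begin{equation}\label{e:pair}
|\E[F_QF_{Q'}]|\ll n^2\int_Q\int_{Q'}\rho(x-y)^6\,dx\,dy.
\end{equation}

\noindent{\it Non-singular pairs.} Suppose that $\rho(x-y)\le\frac12$ on $Q\times Q'$. By Proposition \ref{p:chaos} and Lemma \ref{l:corr},
\[
|\E[F_QF_{Q'}]|\le\pi^2n^2\int_Q\int_{Q'}\sum_{q\ge3}2\rho(x-y)^{2q}\,dx\,dy.
\]
Summing the geometric series gives \eqref{e:pair}.

\medskip

\noindent{\it Singular pairs.} Otherwise $\rho(x-y)>\frac12$ at some point of $Q\times Q'$. Each $r_k$ is $2\pi\sqrt n$-Lipschitz, so $\rho$ is $6\pi\sqrt n$-Lipschitz. Hence $\rho(x-y)$ varies by at most $6\pi\sqrt n\cdot2\sqrt2\,\ell<\frac14$ on $Q\times Q'$, and exceeds $\frac14$ throughout. The right side of \eqref{e:pair} is then at least $4^{-6}n^2\ell^4$, which is bounded below by a positive absolute constant. The left side is at most $(\E[I_n(Q)^2]\,\E[I_n(Q')^2])^{1/2}\ll1$, by Lemma \ref{l:local}.

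\medskip

Summing \eqref{e:pair} over all pairs of tiles and applying Lemma \ref{l:six}, we obtain
\[
\sum_{q\ge3}\Var(I_n[2q])=\E\Big[\Big(\sum_QF_Q\Big)^2\Big]\ll n^2\int_\T\rho(x)^6\,dx\ll n^2N^{-5/2}.
\]
This proves Proposition \ref{p:tail}. \qed

\section{End of the proof of Theorem \ref{t:main}}\label{s:end}

Since $I_n[2]=0$, Propositions \ref{p:chaos} and \ref{p:tail} show that
\[
\mathcal I_n:=\frac{8\mathcal N_n}{\pi n}\,(I_n-\pi n)
\]
differs from $\frac{8\mathcal N_n}{\pi n}I_n[4]$ by $O(\mathcal N_n^{-1/4})$ in $L^2(\P)$. Proposition \ref{p:four} therefore holds for $\mathcal I_n$ as well. The variables $A$ and $B$ are centred with variance $48$, and $C$ has mean $2$ and variance $4$. So
\[
\E[\mathcal K_\theta^2]=24(1+\theta^2)+64=4(22+6\theta^2).
\]

\noindent{\it Part 2.} Every sequence with $\mathcal N_n\to\infty$ has a subsequence along which $\widehat\mu_n(4)$ converges. Hence $\Var(\mathcal I_n)=88+24\widehat\mu_n(4)^2+o(1)$ as $\mathcal N_n\to\infty$. Multiplying by $\pi^2n^2/(64\mathcal N_n^2)=E_n^2/(1024\pi^2\mathcal N_n^2)$ gives the claim.

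\medskip

\noindent{\it Part 3.} By Part 2 and Chebyshev's inequality, the probability is $O\big((\epsilon_{n_j}\mathcal N_{n_j})^{-2}\big)$.

\medskip

\noindent{\it Part 4.} Every subsequence of $(n_j)$ has a further subsequence along which $\widehat\mu_n(4)$ tends to $\eta$ or to $-\eta$. Exchanging $A$ and $B$ shows that $\mathcal K_\eta$ and $\mathcal K_{-\eta}$ have the same law. Thus $\mathcal I_{n_j}\law\mathcal K_\eta$ and $\Var(\mathcal I_{n_j})\to4(22+6\eta^2)$, which gives the claim. \qed

\section{A technical check: the constants in \cite{DNPR}}\label{s:check}

Write $T_n=\operatorname{Re}\Theta_n$, $\widehat T_n=\operatorname{Im}\Theta_n$, $\widetilde\partial_j=\sqrt{2/E_n}\,\partial_j$ and $H_2(t)=t^2-1$, and consider
\[
F=\int_\T H_2(T_n)\big(H_2(\widetilde\partial_1\widehat T_n)+H_2(\widetilde\partial_2\widehat T_n)\big)\,dx.
\]
Lemma 5.1(vi) of \cite{DNPR} asserts that
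\[
NF=2\big(W\widehat W+M_1^2+M_2^2-1\big)+o_\P(1),
\]
where $W,\widehat W,M_1,M_2$ converge to independent centred Gaussians with variances $2,2,\frac12,\frac12$. This would make the limiting variance of $NF$ equal to $4(4+1)=20$.

The variance can be computed exactly. By \eqref{e:zyg}, the number $m(\lambda,\lambda')$ of ordered pairs in $\Lambda^2$ with sum $\lambda+\lambda'$ is $N$ if $\lambda'=-\lambda$, is $1$ if $\lambda'=\lambda$, and is $2$ otherwise. Also $\sum_{\lambda,\lambda'}\cos^2\phi=N^2/2$. Hence
\[
\Var(NF)=4N^2\int_\T r_0^2\sum_{j,k}\Big(\frac{2\,\partial_j\partial_kr_0}{E_n}\Big)^2dx
=\frac{16}{N^2}\sum_{\lambda,\lambda'}m(\lambda,\lambda')\cos^2\phi=32-\frac{48}N.
\]
In a fixed chaos, convergence in law entails convergence of variances. So the asserted identity cannot hold.

In its proof, the sum over $\lambda\ne\pm\lambda'$ carries the factor $2$ instead of $4$: the configurations (c) and (d) of \cite[Lemma 2.3]{DNPR} contribute equally, and only one is counted. The correct identity is
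\[
NF=2\big(W\widehat W+2M_1^2+2M_2^2-2\big)+o_\P(1),
\]
with limiting variance $4(4+4)=32$. In \cite[Lemma 5.2]{DNPR}, the terms $-4M_1^2-4M_2^2+4$ then become $-8M_1^2-8M_2^2+8$. This turns $-2(C-2)$ into $-4(C-2)$, in agreement with Theorem \ref{t:main}.

\end{document}
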